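\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{remarks}{{\flushleft {\bf Remarks.}}}{}

\newcommand{\bbr}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}

\title[Kinetic flocking with infinite momentum]{Kinetic Cucker-Smale flocking with infinite energy and momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the kinetic Cucker-Smale model with interaction kernel $(1+|x-y|^2)^{-\beta}$, for distributions whose energy and momentum may be infinite. For $\beta<1/4$ we prove that \emph{every} solution flocks, with no hypothesis on its initial distribution. In the full long-range regime $\beta\le 1/2$ the same holds if the initial positions have a logarithmic moment (with no hypothesis on the velocities), or if the initial velocities have a moment of some positive order (with no hypothesis on the positions). Flocking takes place in a moving frame, which may accelerate forever. For the particle model we deduce that a few particles with speeds exponentially large in $N$ cannot disperse the flock.
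\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Groups of birds, fish or mobile agents can organize themselves into a \emph{flock}: their velocities approach a common value while their mutual distances stay bounded. A basic model for this phenomenon is the particle system of Cucker and Smale \cite{CS} (C-S for short),
\begin{equation}\label{eq:CS}
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j=1}^N\phi(|x_i-x_j|)(v_j-v_i),\qquad \phi(s)=(1+s^2)^{-\beta}.
\end{equation}
We are concerned with its \emph{kinetic description}, introduced by Ha and Tadmor \cite{HT},
\begin{equation}\label{eq:kin}
\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot\big(fL[f]\big)=0,\qquad
L[f]=\int_{\bbr^{2d}}\phi(|x-y|)(v_*-v)\,f(t,dy,dv_*).
\end{equation}
The mass and the coupling constant have been scaled to one.

The main theorem of \cite{HT} states that for smooth compactly supported data and $\beta\le1/4$, the energy fluctuation around the mean velocity $u_c$,
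\[
\Lambda[f(t)]=\int_{\bbr^{2d}}|v-u_c|^2f(t,dx,dv),
\]
tends to zero. Ha and Liu \cite{HL} and Carrillo, Fornasier, Rosado and Toscani \cite{CFRT} obtained exponential flocking for compactly supported measures, reaching the optimal range $\beta\le1/2$. Subsequent work has aimed at removing the compact support. Chen and Yin \cite{CY} constructed weak solutions with finite first moments. Unbounded positions with bounded velocities were treated in \cite{WX,HWX}. Ha and Wang \cite{HW} proved flocking with both variables unbounded, for $\beta<1/2$, under moments of order at least two in $x$ and in $v$. Most recently, Markou \cite{Ma} proved it for $\beta<1/2$ under a finite spatial variance and a velocity moment of order $m>2/(1-2\beta)$. The last two papers also give decay rates and bound the spatial variance.

These flocking arguments rest on the conservation of momentum and on the decay of convex functions of the velocity. Neither is available when $\int|v|f_0=\infty$, as for a Cauchy law. The equation itself asks for much less, since a fast particle soon moves to where $\phi$ is small. In Section \ref{sec:kinetic} we show that a global solution exists as soon as
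\[
\int_{\bbr^{2d}}\Phi(|v|)\,f_0(dx,dv)<\infty,\qquad \Phi(s):=\int_0^s\phi(r)\,dr .
\]
This is a moment of order $1-2\beta$ if $\beta<1/2$, and a logarithmic moment if $\beta=1/2$. The condition is also necessary when $\int\Phi(|x|)f_0<\infty$. It is then natural to ask whether a solution flocks merely because it exists.

Our answer is the main Theorem \ref{thm:main}. Let $0<\beta\le1/2$, let $f$ be any solution, and assume \emph{one} of the following:
\[
\text{(a)}\ \ \beta<\tfrac14;\qquad
\text{(b)}\ \int\log(1+|x|)f_0<\infty;\qquad
\text{(c)}\ \int|v|^\delta f_0<\infty\ \text{ for some }\delta>0.
\]
Then there is a curve $\xi(t)$ such that, along almost every particle trajectory,
\[
V(t)-\dot\xi(t)\to0\qquad\text{and}\qquad X(t)-\xi(t)\ \text{ converges as }t\to\infty .
\]
Thus for $\beta<1/4$ no assumption on the data is left. For all $\beta\le 1/2$, including the critical exponent, no assumption on the velocities is left once the positions have a logarithmic moment. We do not settle the remaining case, in which $1/4\le\beta\le1/2$ and both (b) and (c) fail.

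The proof is prepared in Section \ref{sec:fluct} and completed in Section \ref{sec:asy}. We measure fluctuations by a function of the Ha-Liu quantity $|v|+\Phi(|x|)$ which grows sublinearly in $v$. Such a function is not convex, so alignment can \emph{increase} its average. We compensate with two-particle functionals, which express that the effect of a passing particle is governed by its mass and not by its momentum. They are modeled on Glimm's interaction potential \cite{Gl}, on the multipliers of Lions and Perthame \cite{LP} and on interaction Morawetz estimates \cite{CKSTT}. Two-particle correctors were used for C-S systems, to compensate for degenerate kernels, by Dietert and Shvydkoy \cite{DS}. The key step here is a three-particle inequality, in the proof of Lemma \ref{lem:Q}, which controls encounters at small distance and small relative speed.

In Section \ref{sec:particle} we return to the \emph{particle description} and obtain a confinement estimate, uniform in $N$, which depends only on a logarithmic average of the data. In Section \ref{sec:epi} we show that the moving frame is needed: a flock with infinite momentum can accelerate forever.

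\section{A kinetic description without moments}\label{sec:kinetic}

Throughout, $0<\beta\le1/2$. (For $\beta=0$ all relative velocities equal $e^{-t}$ times their initial values.) We write $s\vee s'=\max\{s,s'\}$, $s\wedge s'=\min\{s,s'\}$ and $\hat y=y/|y|$, with $\hat0=0$. We use the following properties of the decreasing function $\phi$:
\begin{equation}\label{eq:phi}
\begin{gathered}
s\phi(s)\ \text{is nondecreasing},\qquad s\phi(s)\le\Phi(s),\qquad (1+s)^{-1}\le\phi(s)\le1,\\
|\phi'|\le\phi,\qquad \phi(|x-y|)\le2(1+|x|)\phi(|y|).
\end{gathered}
\end{equation}
In particular $\phi(s/C)\le C\phi(s)$ for $C\ge1$. The primitive $\Phi$ is concave, subadditive and unbounded.

\subsection{Solutions and particle trajectories}
We require only that the interaction be absolutely integrable.

\begin{definition}\label{def:sol}
A \emph{solution} is a weakly continuous curve $f(t)$, $t\ge0$, of probability measures on $\bbr^{2d}$ such that
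\begin{equation}\label{eq:int}
\int_0^T\!\!\iint\phi(|x-y|)\,|v-v_*|\,f(t,dx,dv)f(t,dy,dv_*)\,dt<\infty\qquad\text{for all }T<\infty,
\end{equation}
and \eqref{eq:kin} holds in the sense of distributions. We set $f_0=f(0)$.
\end{definition}

Empirical measures of \eqref{eq:CS} are solutions. For any solution and any $T$, a fixed ball carries at least half of the mass of $f(t)$ for all $t\le T$. Restricting $(x,v)$ to this ball in \eqref{eq:int} gives
\begin{equation}\label{eq:g}
g(t):=\int\phi(|y|)|v_*|\,f(t,dy,dv_*)\in L^1_{\rm loc}([0,\infty)).
\end{equation}
By \eqref{eq:phi}, $L[f]$ is $C^1$ in $(x,v)$, with local bounds that are locally integrable in time, and $|L[f]|\le|v|+2(1+|x|)g(t)$. Hence the field $(v,L[f])$ has a global flow. Testing the equation with compactly supported functions transported by the flow shows that $f(t)$ is the image of $f_0$ under this flow.

We label trajectories by their initial points $a,b,c\in\bbr^{2d}$. We write $da$ for $f_0(da)$, and ``mass'' means $f_0$-measure. With $X_{ab}=X_a-X_b$ and $V_{ab}=V_a-V_b$,
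\begin{equation}\label{eq:char}
\dot X_a=V_a,\qquad \dot V_a=-\int\phi(|X_{ab}|)V_{ab}\,db .
\end{equation}
Exchanging $a$ and $b$, which is justified by \eqref{eq:int}, we find that for every convex Lipschitz function $\Psi$ with $\int|\Psi(v)|f_0<\infty$,
\begin{equation}\label{eq:convex}
t\mapsto\int\Psi(V_a(t))\,da\quad\text{is nonincreasing.}
\end{equation}

\subsection{Global existence}

\begin{proposition}\label{prop:ex}
{\rm (i)} If $\int\Phi(|v|)f_0<\infty$, then there exists a solution with initial datum $f_0$.

{\rm (ii)} Let $\Psi(s)$ be either $\Phi(s)$ or $\log(1+s)$. If $f$ is a solution and $\int\Psi(|x|)f_0<\infty$, then $\int\Psi(|v|)f_0<\infty$.
\end{proposition}

\begin{proof}
(i) Let $X$ be a curve on $[t_0,t_0+\tau]$, $\tau\le1$, whose velocity $V$ has total variation $J$. We claim that
\begin{equation}\label{eq:curve}
\int_{t_0}^{t_0+\tau}\phi(|X|)|V|\,dt\le6\Phi(|V(t_0)|)+3\tau J .
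\end{equation}
If $|V(t_0)|\le2J$, then $|V|\le3J$ and the claim is clear. Otherwise let $e=\hat V(t_0)$. Then $|V|\le3V\cdot e$, and $X\cdot e$ increases through an interval of length at most $2|V(t_0)|$. The left side is therefore at most $3\int\phi(|X\cdot e|)\,d(X\cdot e)\le6\Phi(|V(t_0)|)$.

Let $f_0^n$ be the normalized restriction of $f_0$ to $\{|a|\le n\}$. Compactly supported probability measures launch global solutions of \eqref{eq:kin}, with support bounded on bounded time intervals \cite{CCR}. For these solutions $f^n$, take $\tau=1/12$ and set
\[
I_a=\int_{t_0}^{t_0+\tau}\!\!\int\phi(|X_{ab}|)|V_{ab}|\,db\,dt,\qquad M=\int\Phi(|V_b(t_0)|)\,db .
\]
The variation of $V_a$ is at most $I_a$, so \eqref{eq:curve} applied to $X_{ab}$ gives
\[
I_a\le6\Phi(|V_a(t_0)|)+6M+\tfrac14\Big(I_a+\int I_b\,db\Big).
\]
Hence $\int I_a\,da\le24M$ and $I_a\le8\Phi(|V_a(t_0)|)+16M$. Since $\Phi(|V_a(t_0+\tau)|)\le\Phi(|V_a(t_0)|)+I_a$, we can iterate. Applying \eqref{eq:curve} also to $X_a$, we obtain, uniformly in $n$,
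\begin{equation}\label{eq:unif}
\int_0^T\Big(\phi(|X_a|)|V_a|+\int\phi(|X_{ab}|)|V_{ab}|\,db\Big)dt\le C_T\big(1+\Phi(|V_a(0)|)\big).
\end{equation}
Thus, on $[0,T]$, the labels $|a|\le A$ stay in a ball independent of $n$. The labels $|a|>A$ contribute to $\int_0^Tg\,dt$ an amount which tends to zero as $A\to\infty$, uniformly in $n$. It follows that the curves $f^n$ are tight and weakly equicontinuous, so a subsequence converges weakly, locally uniformly in time. For a compactly supported test function, the integrand of the interaction term is continuous and bounded by $C(1+\phi(|y|)|v_*|)$. The same tail bound therefore allows us to pass to the limit in that term. Finally, \eqref{eq:int} follows from \eqref{eq:unif} by lower semicontinuity.

(ii) In both cases $\Psi$ is increasing and subadditive, and $\Psi'\le\phi\le1$. From the inequality $|V_a(0)|\le|X_a(0)|+|X_a(1)|+\int_0^1|\dot V_a|dt$ we get
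\[
\Psi(|V_a(0)|)\le2\Psi(|X_a(0)|)+\int_0^1\phi(|X_a|)|V_a|\,dt+\int_0^1|\dot V_a|\,dt .
\]
The right side is integrable in $a$ by \eqref{eq:int} and \eqref{eq:g}.
\end{proof}

We do not address uniqueness. Everything below applies to every solution.

\section{Fluctuations relative to a moving frame}\label{sec:fluct}

In this section we fix a solution $f$ and parameters
\[
0\le\delta\le\tfrac12,\qquad 0<\eta\le\tfrac12,\qquad 1\le R_0\le L,\qquad h\ge\Phi(L).
\]
Constants denoted by $C$, or implied by $\lesssim$ and $\approx$, depend only on $\beta$ and $\delta$. Integrals without a differential are taken over all the labels that appear in them.

\subsection{The frame}\label{subsec:frame}
There may be no center of mass. In its place we use a point $\xi(t)$ whose velocity $u(t)$ aligns with the crowd, together with a radius $R(t)$. Set
\[
x_a=X_a-\xi,\qquad v_a=V_a-u,\qquad \rho_a=|x_a|\vee R,\qquad x_{ab}=x_a-x_b,\qquad v_{ab}=v_a-v_b,
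\]
and let
\begin{equation}\label{eq:frame}
\dot\xi=u,\qquad \dot u=\int\phi(R+\rho_c)\,v_c\,dc,\qquad \xi(0)=u(0)=0 .
\end{equation}
For fixed $R$ this system has unique global solutions, by \eqref{eq:phi} and \eqref{eq:g}.

Fix a continuous function $\chi$ with values in $[0,1]$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. We start with $R=R_0$. Whenever $\int\chi(|x_a|/R)\,da\ge\eta$ we double $R$, several times at the same instant if necessary. We stop at the first time $T_*\le\infty$ at which this rule would make $R$ larger than $L$. Thus $R$ has finitely many jumps, and
\begin{equation}\label{eq:core}
R(t)\le L,\qquad \text{mass}\,\{|x_a(t)|>R(t)\}\le\eta\qquad\text{for }t<T_* .
\end{equation}
The rest of this section concerns times $t<T_*$.

By \eqref{eq:char} and \eqref{eq:frame}, $\dot x_a=v_a$ and
\begin{equation}\label{eq:split}
\dot v_a=-\int\nu_{ab}v_{ab}\,db+E_a,\qquad E_a=-\kappa_av_a-\int\tau_{ac}v_c\,dc,
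\end{equation}
where
\[
\nu_{ab}=\phi(|x_{ab}|)-\phi(\rho_a+\rho_b),\quad
\kappa_a=\int\phi(\rho_a+\rho_c)\,dc,\quad
\tau_{ac}=\phi(R+\rho_c)-\phi(\rho_a+\rho_c).
\]
These describe a symmetric \emph{mixing}, a \emph{damping} and a \emph{tidal force}. The point of the splitting is that $\nu$ and $\tau$ decay faster than $\phi$. To quantify this, set
\begin{gather*}
k_\sigma(s)=\phi(s)\min\{1,\sigma/s\},\\
\sigma_a=|x_a|\vee L,\qquad p_a=\Phi(\sigma_a),\qquad \sigma_{ab}=\sigma_a\wedge\sigma_b,\qquad p_{ab}=p_a\wedge p_b .
\end{gather*}
Note that $\rho_a\le\sigma_a$ and $|\dot p_a|\le\phi(\rho_a)|v_a|$. For $\sigma\ge1$ and $0\le r\le\sigma$ we also define the multipliers
\[
M_{\sigma,r}(x)=\hat x\int_0^{|x|}k_\sigma(s\vee r)\,ds,\qquad M_\sigma=M_{\sigma,0}.
\]

\begin{lemma}\label{lem:kernel}
We have
\begin{gather}
0\le\nu_{ab}\le2k_{\sigma_{ab}}(|x_{ab}|),\qquad
0\le\tau_{ac}\le\mathbf 1_{\{|x_a|>R\}}k_{\sigma_a}(\rho_c),\qquad
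\tfrac14\phi(\rho_a)\le\kappa_a\le\phi(\rho_a),\label{eq:k1}\\
\nu_{ab}|p_a-p_b|\le4\phi(\rho_a\vee\rho_b)\,p_{ab}.\label{eq:k2}
\end{gather}
The multipliers satisfy
\begin{gather}
|M_{\sigma,r}(x)|\lesssim\Phi(\sigma\wedge|x|),\qquad |M_{\sigma,r}-M_{\sigma',r}|\lesssim|\Phi(\sigma)-\Phi(\sigma')|,\label{eq:M1}\\
v\cdot DM_{\sigma,r}(x)v\ge k_\sigma(|x|\vee r)|v|^2,\label{eq:M2}\\
\phi(|x-y|)\,|M_{\sigma,r}(x)-M_{\sigma,r}(y)|\lesssim\Phi(\sigma)\,\phi(|x|\vee|y|\vee r).\label{eq:M3}
\end{gather}
\end{lemma}

\begin{proof}
Since $s\phi(s)$ is nondecreasing, $\phi(s)-\phi(s+\ell)\le k_\ell(s)$. Together with $|x_{ab}|\le\rho_a+\rho_b\le|x_{ab}|+2\sigma_{ab}$, this gives the bounds on $\nu$ and $\tau$. By \eqref{eq:core}, $\kappa_a\ge\frac12\phi(2\rho_a)\ge\frac14\phi(\rho_a)$.

For \eqref{eq:k2}, suppose $\sigma_a<\sigma_b$, so that $\sigma_b=\rho_a\vee\rho_b$. Let $s=\sigma_b-\sigma_a\le|x_{ab}|$. The left side is at most $2k_{\sigma_a}(s)\,s\,\phi(\sigma_a)$. If $s\le\sigma_a$, use $s\phi(s)\le p_a$ and $\phi(\sigma_a)\le2\phi(\sigma_b)$. If $s>\sigma_a$, use $\sigma_a\phi(\sigma_a)\le p_a$ and $\phi(s)\le2\phi(\sigma_b)$.

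The bounds \eqref{eq:M1} follow from $\int_\sigma^\infty\phi(s)\,ds/s\lesssim\phi(\sigma)$ for $\sigma\ge1$. The eigenvalues of $DM_{\sigma,r}(x)$ are $k_\sigma(|x|\vee r)$ and $|M_{\sigma,r}(x)|/|x|$. The second is the larger because $k_\sigma$ decreases, and \eqref{eq:M2} follows.

For \eqref{eq:M3}, let $|x|\ge|y|$. If $|x|\le r$, then $M_{\sigma,r}$ is multiplication by $\phi(r)$ at both points, and $|x-y|\phi(|x-y|)\le2\Phi(\sigma)$. Now let $|x|>r$. If $|x-y|\ge|x|/2$, we use \eqref{eq:M1}. Otherwise $|DM_{\sigma,r}|\lesssim\Phi(\sigma)/|x|$ on the segment from $x$ to $y$, and $|x-y|\phi(|x-y|)\le|x|\phi(|x|)$.
\end{proof}

\subsection{Weights and dissipation rates}
Let $\gamma=1$ if $\delta=0$ and $\gamma=\delta$ if $\delta>0$, and put $\theta=\gamma/8$. We define the \emph{level} of a particle, and its weight, by
\[
H_a=h+|v_a|+\theta\big(p_a-\Phi(L)\big),\qquad \lambda_a=h^{-\delta}H_a^{\delta-1}\le h^{-1}.
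\]
Then $\theta p_a\le H_a$ and $H_a\approx h+|v_a|+p_a$. For pairs we use the smooth symmetric weight
\[
W_{ab}=h^{-\delta}(N_aN_b)^{\delta-1}(N_a+N_b)^{-\delta},\qquad N_a=\big(|v_a|^2+(h+p_a)^2\big)^{1/2}\approx H_a .
\]
On a first reading one may take $\delta=0$, so that $\lambda_a=1/H_a$ and $W_{ab}\approx1/(H_aH_b)$. In general
\begin{equation}\label{eq:W}
W_{ab}\lesssim\lambda_a/H_b\quad\text{always},\qquad W_{ab}\approx\lambda_a/H_b\quad\text{if }H_a\lesssim H_b .
\end{equation}
The derivatives of $W_{ab}$ of order $j=1,2$ in the variables $(v_a,p_a)$ are $O(W_{ab}H_a^{-j})$.

We introduce three dissipation rates,
\begin{align*}
\cA&=\int\alpha_a, & \alpha_a&=\lambda_a\phi(\rho_a)|v_a|,\\
\cD&=\iint d_{ab}, & d_{ab}&=k_{\sigma_{ab}}(|x_{ab}|)\,|v_{ab}|^2\,W_{ab},\\
\cT&=\iint t_{ac}, & t_{ac}&=k_{\sigma_a}(\rho_c)\,|v_c|^2\,W_{ac},
\end{align*}
and a measure of the mass which is not yet in the flock,
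\[
\mu=\int m_a,\qquad m_a=(|v_a|+p_a)/H_a\lesssim1 .
\]
The three rates are locally integrable in time by \eqref{eq:int} and \eqref{eq:g}, because $(|v_a|+|v_b|)W_{ab}\lesssim1/h$. From \eqref{eq:W} and $p_{ac}\lesssim H_a$ we obtain
\begin{equation}\label{eq:Y}
(|v_c|+p_c)W_{ac}\lesssim\lambda_am_c,\qquad
Y_{ac}:=p_{ac}W_{ac}\Big(1+\frac{|v_c|}{H_a}\Big)\lesssim\lambda_am_c .
\end{equation}

Let $\Delta_{ab}=|v_{ab}|+|p_a-p_b|$, so that $|H_a-H_b|\le\Delta_{ab}$. We call the pair $(a,b)$ \emph{close} if $\Delta_{ab}\le\frac12(H_a\wedge H_b)$. For a close pair the level is comparable to $H_a$ on the whole segment from $(v_a,p_a)$ to $(v_b,p_b)$. Hence $\lambda_a\approx\lambda_b$, $W_{ab}\approx\lambda_a/H_a$, $W_{ac}\approx W_{bc}$ and
\begin{equation}\label{eq:close}
|W_{ac}-W_{bc}|+H_a|\nabla_{v_a}W_{ac}-\nabla_{v_b}W_{bc}|\lesssim W_{ac}\Delta_{ab}/H_a .
\end{equation}
If the pair is not close, then $H_a\vee H_b\le3\Delta_{ab}$, and so
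\begin{equation}\label{eq:far}
\lambda_a+\lambda_b\lesssim\Delta_{ab}W_{ab}.
\end{equation}

\begin{lemma}\label{lem:rates}
The following estimates hold:
\begin{gather}
\cJ:=\iint\nu_{ab}|v_{ab}|\Delta_{ab}W_{ab}\lesssim\cD+\mu\cA,\label{eq:J}\\
\iint\lambda_a\tau_{ac}|v_c|\lesssim\cT+\eta\cA,\qquad \int\lambda_a|E_a|\lesssim\cA+\cT,\label{eq:E}\\
e(t):=\int k_L(\rho_c)|v_c|\,dc\lesssim h(\cA+\cT)\qquad\text{if }\mu\le\tfrac14 .\label{eq:e}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:k1}, \eqref{eq:k2} and \eqref{eq:Y}, the integrand of $\cJ$ is $\lesssim d_{ab}+\alpha_am_b+\alpha_bm_a$. This proves \eqref{eq:J}. Next we claim that
\begin{equation}\label{eq:tid}
\lambda_ak_{\sigma_a}(\rho_c)|v_c|\lesssim t_{ac}+\alpha_c .
\end{equation}
If $H_c\le H_a$, then $\lambda_a\le\lambda_c$ and this is clear. Otherwise $\lambda_a\approx W_{ac}(|v_c|+h+p_c)$, and the term $|v_c|$ produces $t_{ac}$. For the other terms, the concavity of $\Phi$ gives $k_{\sigma_a}(\rho_c)p_c\le\phi(\rho_c)p_a$. Therefore
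\[
W_{ac}\,k_{\sigma_a}(\rho_c)(h+p_c)\,|v_c|\lesssim\frac{\lambda_c}{H_a}\,\phi(\rho_c)(h+p_a)\,|v_c|\lesssim\alpha_c ,
\]
which proves the claim. Integrating \eqref{eq:tid} over $\{|x_a|>R\}$ gives \eqref{eq:E}, in view of \eqref{eq:core} and \eqref{eq:k1}.

If $H_a>2h$ then $m_a>1/2$. So when $\mu\le1/4$ the set $\{H_a\le2h\}$ has mass at least $1/2$. On this set $\lambda_a\ge1/(2h)$, and integrating \eqref{eq:tid} over it gives \eqref{eq:e}.
\end{proof}

\subsection{Three functionals}
Our main functional is
\[
\cG=\int G_a,\qquad G_a=\begin{cases}\log(H_a/h),&\delta=0,\\ \lambda_a|v_a|,&\delta>0.\end{cases}
\]
We assume from now on that $\cG(0)<\infty$. We correct $\cG$ by
\begin{align*}
\cQ&=\iint\big(K_0\,p_{ac}|v_{ac}|-M_{\sigma_{ac}}(x_{ac})\cdot v_{ac}\big)W_{ac},\\
\cP&=-\iint M_{\sigma_a,R}(x_c)\cdot v_c\;W_{ac}.
\end{align*}
The constant $K_0=K_0(\beta,\delta)\ge1$ is chosen in Lemma \ref{lem:Q}. Since $G_a\ge\lambda_a|v_a|\ge|v_a|/H_a$, it follows from \eqref{eq:M1}, \eqref{eq:Y} and \eqref{eq:core} that
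\begin{equation}\label{eq:size}
|\cQ|+|\cP|\lesssim\mu\,\cG,\qquad \mu\le\cG+\frac{\Phi(L)}h+\frac\eta\theta .
\end{equation}

Let us justify differentiation under the integral signs. The integrands are absolutely continuous along trajectories, between the jumps of $R$. Their partial derivatives in the variables $v$ and $p$ are $O(1/h)$. The corresponding terms are therefore integrable in time and labels, by \eqref{eq:int} and \eqref{eq:g}. The only other terms are those containing $DM$. These have a sign, by \eqref{eq:M2}, and so they are integrable as well. Thus $\cG$ and $\cQ$ are locally absolutely continuous, and so is $\cP$ between the jumps of $R$. The inequalities below hold for almost every $t$.

\begin{lemma}[Fluctuations]\label{lem:G}
$\displaystyle\frac{d\cG}{dt}\le-\theta\cA+C(\cD+\cT)+C(\mu+\eta)\cA$.
\end{lemma}

\begin{proof}
Regard $G_a$ as a function of $(|v_a|,p_a)$, and let $g_a$ be its derivative in the first variable. Direct calculation gives
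\[
\gamma\lambda_a\le g_a\le\lambda_a,\qquad |\partial_pG_a|\le\theta\lambda_a,
\]
and the derivatives of $g_a$ are $O(\lambda_a/H_a)$. The last bound for close pairs, and \eqref{eq:far} for the others, yield $|g_a-g_b|\lesssim\Delta_{ab}W_{ab}$.

The damping contributes at most $-\frac\gamma4\cA=-2\theta\cA$ to $d\cG/dt$. The motion of $p_a$ contributes at most $\theta\cA$, and the tidal force is bounded in \eqref{eq:E}. Since $v_{ab}\cdot(\hat v_a-\hat v_b)\ge0$, the mixing contributes
\[
-\frac12\iint\nu_{ab}\,v_{ab}\cdot(g_a\hat v_a-g_b\hat v_b)\le\frac12\iint\nu_{ab}|v_{ab}|\,|g_a-g_b|\lesssim\cJ .
\]
We conclude by \eqref{eq:J}.
\end{proof}

The functionals $\cP$ and $\cQ$ will pay for $\cT$ and $\cD$. We call a term \emph{negligible} if it is $\lesssim\mu(\cA+\cD+\cT)$.

Both functionals can be written as $\iint F_{ac}$ with $F_{ac}=F_{ca}$. Set $\Xi_{ac}=\nabla_{v_a}F_{ac}$. By \eqref{eq:split}, the change of the velocities contributes to the time derivative the amount
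\begin{equation}\label{eq:gen}
2\iint\Xi_{ac}\cdot E_a-\iiint\nu_{ab}\,v_{ab}\cdot(\Xi_{ac}-\Xi_{bc}).
\end{equation}
In both cases we shall have $|\Xi_{ac}|\lesssim Y_{ac}\lesssim\lambda_am_c$. The first term is then negligible by \eqref{eq:E}. By \eqref{eq:far} and \eqref{eq:J}, so is the part of the second term where $(a,b)$ is not close. For close pairs, any part of $\Xi_{ac}-\Xi_{bc}$ which is
\begin{equation}\label{eq:harmless}
\lesssim\frac{\Delta_{ab}}{H_a}\,\lambda_am_c\approx\Delta_{ab}W_{ab}\,m_c
\end{equation}
gives a negligible term, again by \eqref{eq:J}.

\begin{lemma}[Passages through the flock]\label{lem:P}
$\displaystyle\frac{d\cP}{dt}\le-\cT+C\mu(\cA+\cD+\cT)$.
\end{lemma}

\begin{proof}
Here $F_{ac}=-\frac12q_{ac}W_{ac}$, with
\[
q_{ac}=M_{\sigma_a,R}(x_c)\cdot v_c+M_{\sigma_c,R}(x_a)\cdot v_a,\qquad |q_{ac}|\lesssim p_{ac}(|v_a|+|v_c|).
\]
By \eqref{eq:M2}, the motion of the arguments $x_a,x_c$ of the multipliers contributes at most $-\cT$. By \eqref{eq:M1} and \eqref{eq:Y}, the dependence on $p_a$ through $\sigma_a$ and $W_{ac}$ contributes an integrand
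\[
\lesssim|\dot p_a|\big(|v_c|W_{ac}+Y_{ac}\big)\lesssim\alpha_am_c,
\]
which is negligible. The same holds for $p_c$. It remains to consider close pairs in \eqref{eq:gen}, with
\[
-2\Xi_{ac}=M_{\sigma_c,R}(x_a)W_{ac}+q_{ac}\nabla_{v_a}W_{ac}.
\]
We pass from $a$ to $b$ one factor at a time. The changes of $W$, of $\nabla W$, of $v_a$ and of the index $\sigma_a$ satisfy \eqref{eq:harmless}, by \eqref{eq:close}, \eqref{eq:M1} and \eqref{eq:Y}. The vector $M_{\sigma_c,R}(x_a)$ appears with a coefficient $O(W_{ac})$. By \eqref{eq:M3}, its change contributes an integrand
\[
\lesssim\phi(\rho_a\vee\rho_b)\,|v_{ab}|\,p_cW_{ac}\lesssim(\alpha_a+\alpha_b)m_c ,
\]
which is negligible too.
\end{proof}

\begin{lemma}[Encounters of pairs]\label{lem:Q}
If $K_0=K_0(\beta,\delta)$ is large enough, then
\[
\frac{d\cQ}{dt}\le-\cD+C\cT+C\mu(\cA+\cD+\cT).
\]
\end{lemma}

\begin{proof}
Now $F_{ac}=q_{ac}W_{ac}$, with $q_{ac}=K_0p_{ac}|v_{ac}|-M_{\sigma_{ac}}(x_{ac})\cdot v_{ac}$. Implied constants may depend on $K_0$ in Steps 1 and 2, but not in Step 3.

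\medskip\noindent
{\bf Step 1} (Transport). By \eqref{eq:M2}, the motion of $x_{ac}$ contributes at most $-\cD$. The dependence of $W_{ac}$ on $p_a$ contributes an integrand $\lesssim|\dot p_a|Y_{ac}\lesssim\alpha_am_c$, and similarly for $p_c$.

The dependence of $q_{ac}$ on $\sigma_{ac}$ contributes $\lesssim\iint|\dot p_{ac}||v_{ac}|W_{ac}$. By symmetry it suffices to consider $p_c\le p_a$. In that case $\rho_c\le\sigma_a$, and for almost every $t$,
\[
|\dot p_{ac}|=|\dot p_c|\le\phi(\rho_c)|v_c|=k_{\sigma_a}(\rho_c)|v_c| .
\]
So the integrand is $\lesssim t_{ac}+\alpha_cm_a$, and its integral is $\lesssim\cT+\mu\cA$.

\medskip\noindent
{\bf Step 2} (Reduction of the mixing term). It remains to consider close pairs $(a,b)$ in \eqref{eq:gen}, with
\[
\Xi_{ac}=\big(K_0p_{ac}\hat v_{ac}-M_{\sigma_{ac}}(x_{ac})\big)W_{ac}+q_{ac}\nabla_{v_a}W_{ac}.
\]
Let $\sigma_*=\sigma_a\wedge\sigma_b\wedge\sigma_c$ and $p_*=\Phi(\sigma_*)$. In the factors of $\Xi_{ac}$ and $\Xi_{bc}$ other than the weights, we replace $\sigma_{ac},\sigma_{bc}$ by $\sigma_*$ and $p_{ac},p_{bc}$ by $p_*$. The error is
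\[
\lesssim|p_{ac}-p_{bc}|\,W_{ac}(1+|v_c|/H_a).
\]
If $p_{ac}\ne p_{bc}$, then $p_*=p_{ab}$ and $|p_{ac}-p_{bc}|\le|p_a-p_b|$. By \eqref{eq:k2}, the error multiplied by $\nu_{ab}|v_{ab}|$ is therefore
\[
\lesssim\phi(\rho_a\vee\rho_b)|v_{ab}|Y_{ac}\lesssim(\alpha_a+\alpha_b)m_c,
\]
which is negligible.

Next, in $\Xi_{bc}$, we replace $W_{bc}$ and $\nabla_{v_b}W_{bc}$ by $W_{ac}$ and $\nabla_{v_a}W_{ac}$. We also replace $v_{bc}$ by $v_{ac}$ inside $q_{bc}$. The error is $\lesssim Y_{ac}\Delta_{ab}/H_a$, so it satisfies \eqref{eq:harmless}. What is left of $\Xi_{ac}-\Xi_{bc}$ is
\[
K_0p_*W_{ac}(\hat v_{ac}-\hat v_{bc})-W_{ac}\,\omega-(\omega\cdot v_{ac})\nabla_{v_a}W_{ac},\qquad
\omega=M_{\sigma_*}(x_{ac})-M_{\sigma_*}(x_{bc}).
\]
Let $D$ be the diameter of $\{x_a,x_b,x_c\}$. By \eqref{eq:M3}, $\nu_{ab}|\omega|\lesssim p_*\phi(D)$. Up to negligible terms, \eqref{eq:gen} is thus at most
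\begin{equation}\label{eq:triple}
\iiint_{(a,b)\ \rm close}\big(-K_0\,p_*W_{ac}\,\nu_{ab}\,\Gamma_{ab|c}+C_0Z\big),
\end{equation}
where $C_0$ is independent of $K_0$ and
\[
\Gamma_{ab|c}=v_{ab}\cdot(\hat v_{ac}-\hat v_{bc})\ge0,\qquad
Z=p_*\phi(D)\,|v_{ab}|\,W_{ac}\Big(1+\frac{|v_c|}{H_a}\Big).
\]

\medskip\noindent
{\bf Step 3} (The three-particle inequality). Let $U$ be the diameter of $\{v_a,v_b,v_c\}$, and let $H_*=H_a\wedge H_b\wedge H_c$. We divide the triples into three classes, each invariant under permutations.

\smallskip\noindent
{\bf Case 1} [$D>\theta\sigma_*/8$]. All three radii $\rho_i$ are at most $\sigma_*+D\lesssim D$. Hence $\phi(D)\lesssim\phi(\rho_a\vee\rho_b)$, and \eqref{eq:Y} gives $Z\lesssim(\alpha_a+\alpha_b)m_c$. This is negligible.

\smallskip
In the other two cases $D\le\theta\sigma_*/8$. Then, for all $i,j\in\{a,b,c\}$,
\begin{equation}\label{eq:tight}
k_{\sigma_{ij}}(|x_{ij}|)=\phi(|x_{ij}|)\ge\phi(D),\qquad
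|p_i-p_j|\le\phi(\sigma_*)D\le\frac{\theta p_*}8\le\frac{H_*}8 .
\end{equation}

\smallskip\noindent
{\bf Case 2} [$D\le\theta\sigma_*/8$ and $U>H_*/4$]. By \eqref{eq:tight}, all three levels are $\lesssim U$. Since $|v_{ab}|\le H_a$, we have $Z\lesssim p_*\phi(D)UW_{ac}$. Write $\{a,b\}=\{i,j\}$ with $|v_{ic}|\ge U/2$. Then $|v_{ic}|\gtrsim H_j$, so that
\[
Z\lesssim\frac{p_j}{H_j}\,\phi(|x_{ic}|)\,|v_{ic}|^2\,W_{ic}\le m_jd_{ic}.
\]
This is negligible.

\smallskip\noindent
{\bf Case 3} [$D\le\theta\sigma_*/8$ and $U\le H_*/4$]. By \eqref{eq:tight}, all three pairs are close. In particular all levels are comparable, all weights $W_{ij}$ are comparable, and $Z\lesssim p_*\phi(D)UW_{ac}$.

Choose a permutation $(i,j,l)$ of $(a,b,c)$ with $|v_{ij}|=U$. We claim that $\Gamma_{ij|l}\ge U/2$. If $v_{il}=0$ or $v_{jl}=0$, then $\Gamma_{ij|l}=U$. Otherwise the angle $\vartheta$ between $v_{il}$ and $v_{jl}$ is opposite to the longest side of the velocity triangle. Hence $\vartheta\ge\pi/3$, and
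\[
\Gamma_{ij|l}=(|v_{il}|+|v_{jl}|)(1-\cos\vartheta)\ge U/2 .
\]
Since $\phi(D)\le\phi(|x_{ij}|)=\nu_{ij}+\phi(\rho_i+\rho_j)$, we conclude that
\[
Z\lesssim p_*W_{il}\,\nu_{ij}\,\Gamma_{ij|l}+(\alpha_i+\alpha_j)m_l .
\]
We bound the right side by its sum over all six permutations, and integrate:
\[
\iiint_{\rm Case\ 3}Z\le C_1\iiint_{\rm Case\ 3}p_*W_{ac}\,\nu_{ab}\,\Gamma_{ab|c}+C_1\mu\cA .
\]
Here $C_1$ is independent of $K_0$. If $K_0\ge C_0C_1$, then \eqref{eq:triple} is bounded above by a negligible term.
\end{proof}

\section{Time-asymptotic behavior of kinetic flocking}\label{sec:asy}

We first show that most of the mass stays confined. For $S>0$ define
\[
G^S(x,v)=\begin{cases}
\displaystyle\log\Big(1+\frac{|v|+\Phi(|x|)}S\Big),&\delta=0,\\[2ex]
\displaystyle\frac{|v|}S\Big(1+\frac{|v|+\Phi(|x|)}S\Big)^{\delta-1},&0<\delta\le\frac12 .
\end{cases}
\]

\begin{proposition}\label{prop:conf}
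There are constants $\eta_0\in(0,\frac14]$ and $c_0>0$, depending only on $\beta$ and $\delta$, with the following property. Let $f$ be a solution, $0<\eta\le\eta_0$ and $R_0\ge1$. Set $S=\Phi(R_0)$ and $L=\Phi^{-1}(2S)$. Assume that
\begin{equation}\label{eq:small}
f_0\{|x|>R_0/4\}\le\eta/2,\qquad \int G^S f_0\le c_0\eta .
\end{equation}
Then the frame of Section \ref{subsec:frame} is defined for all times, and
\begin{equation}\label{eq:conf}
f(t)\{|x-\xi(t)|>L\}\le\eta\quad\text{for all }t\ge0,\qquad \int_0^\infty e(t)\,dt\lesssim\eta S .
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1} (A Lyapunov functional). Let $\cE=\cG+K\cQ+K^2\cP$. We combine Lemmas \ref{lem:G}, \ref{lem:P} and \ref{lem:Q} with \eqref{eq:size}, choosing first $K$ large and then $\mu_0\in(0,\frac14]$ small, both depending only on $\beta$ and $\delta$. Whenever $\mu,\eta\le\mu_0$, we obtain
\begin{equation}\label{eq:Lyap}
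\tfrac12\cG\le\cE\le2\cG,\qquad \frac{d\cE}{dt}\le-\frac\theta2(\cA+\cD+\cT).
\end{equation}
We take $\eta_0=\theta\mu_0/4$ and $h=4\Phi(L)/\mu_0$. By \eqref{eq:size}, $\mu\le\mu_0$ as long as $\cG\le\mu_0/2$. The first condition in \eqref{eq:small} gives $T_*>0$. The second gives $\cG(0)\lesssim c_0\eta$, because $h\ge S$ and $H_a\approx h+|v_a|+p_a$.

\medskip\noindent
{\bf Step 2} (Uniform bounds). Suppose that $\cG\le\mu_0/2$ on $[0,T]$, where $T<T_*$, and let $\overline\cG=\sup_{[0,T]}\cG$. When $R$ is doubled, $M_{\sigma,R}$ changes by at most $2R\phi(R)$. Hence $\cP$ jumps by
\[
\lesssim R\phi(R)\iint|v_c|W_{ac}\lesssim R\phi(R)\,\overline\cG/h .
\]
Since $R\phi(R)\le2(\Phi(R)-\Phi(R/2))$, the jumps of $\cE$ add up to at most $CK^2\,\overline\cG\,\Phi(L)/h\le CK^2\mu_0\overline\cG$. We may assume that $\mu_0$ was chosen so that this is at most $\overline\cG/4$. Then \eqref{eq:Lyap} yields
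\[
\frac12\cG(t)+\frac\theta2\int_0^t(\cA+\cD+\cT)\,ds\le2\cG(0)+\frac14\overline\cG,\qquad t\le T .
\]
Consequently $\overline\cG\le8\cG(0)$, and the time integral is at most $8\cG(0)/\theta$. If $c_0$ is small, then $8\cG(0)<\mu_0/2$. By continuity of $\cG$, these bounds hold on all of $[0,T_*)$. By \eqref{eq:e},
\begin{equation}\label{eq:upper}
\int_0^{T_*}e(t)\,dt\le Ch\,\cG(0)\le C'c_0\,\eta S ,
\end{equation}
with $C'$ depending only on $\beta$ and $\delta$.

\medskip\noindent
{\bf Step 3} (The radius stays below $L$). Suppose that $T_*<\infty$. Let $R_j=2^jR_0$, and let $J$ be determined by $R_J\le L<2R_J$. For each $j\le J$ there is a time $t_j\le T_*$ at which the doubling rule is triggered with $R=R_j$. At that time, the mass of $\{|x_a|>R_j/2\}$ is at least $\eta$.

By \eqref{eq:small}, a set of labels of mass at least $\eta/2$ has then crossed the shell $R_j/4<|x|<R_j/2$ before time $t_j$. During these crossings $\rho_a\le R_j\le L$, so that $k_L(\rho_a)\ge\phi(R_j)$. The shells are disjoint, and therefore
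\[
\int_0^{T_*}e(t)\,dt\ge\sum_{j=0}^J\frac\eta2\cdot\frac{R_j}4\,\phi(R_j)\ge\frac\eta8\big(\Phi(2R_J)-\Phi(R_0)\big)\ge\frac{\eta S}8 .
\]
This contradicts \eqref{eq:upper} if $c_0<1/(8C')$. Hence $T_*=\infty$, and \eqref{eq:conf} follows from \eqref{eq:core} and \eqref{eq:upper}.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $0<\beta\le1/2$, and let $f$ be a solution of \eqref{eq:kin} in the sense of Definition \ref{def:sol}. Assume that at least one of the following holds:
\begin{enumerate}
\item[(a)] $\beta<1/4$;
\item[(b)] $\int\log(1+|x|)\,f_0(dx,dv)<\infty$;
\item[(c)] $\int|v|^\delta f_0(dx,dv)<\infty$ for some $\delta>0$.
\end{enumerate}
Then there is a $C^1$ curve $\xi(t)$, with velocity $u=\dot\xi$, such that for $f_0$-almost every $a$,
\begin{equation}\label{eq:flock}
\lim_{t\to\infty}|V_a(t)-u(t)|=0,\qquad \int_0^\infty|V_a(t)-u(t)|\,dt<\infty .
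\end{equation}
In particular, $X_a(t)-\xi(t)$ converges for almost every $a$. The translate of $f(t)$ by $-(\xi(t),u(t))$ converges weakly to $\rho_\infty(dx)\otimes\delta_0(dv)$, where $\rho_\infty$ is a probability measure on $\bbr^d$.
\end{theorem}

\begin{proof}
{\bf Step 1} (Choice of $\delta$). We show that, possibly after a shift of the initial time, $\int G^1f_0<\infty$ for some $\delta\in[0,\frac12]$.

In case (b) we take $\delta=0$ and use Proposition \ref{prop:ex}(ii). In case (c) we may assume $\delta\le1/2$, and then $G^1\le|v|^\delta$. In case (a) we take
\[
\delta=\min\Big\{\frac12,\frac{1-4\beta}{1-2\beta}\Big\}>0,\qquad\text{so that}\qquad(1-2\beta)(1-\delta)\ge2\beta .
\]
Since $1+\Phi(s)\gtrsim(1+s)^{1-2\beta}$, we have $G^1\lesssim|v|\phi(|x|)$. By \eqref{eq:g}, this function is integrable against $f(t_0)$ for almost every $t_0$. We restart the solution at such a time, which does not affect \eqref{eq:flock}.

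Now $G^S$ decreases to zero as $S\to\infty$. By dominated convergence, for each $\eta\le\eta_0$ the conditions \eqref{eq:small} hold when $R_0$ is large. So Proposition \ref{prop:conf} provides a frame $(\xi^\eta,u^\eta)$ and a radius $L=L(\eta)$.

\medskip\noindent
{\bf Step 2} (Trapping). Fix $\eta$. By \eqref{eq:split},
\[
\dot v_a=-\Big(\int\phi(|x_{ac}|)\,dc\Big)v_a+\int(\nu_{ac}-\tau_{ac})v_c\,dc .
\]
As long as $|x_a|\le2L$, the first integral is at least $\kappa:=\phi(3L)/2$, by \eqref{eq:conf}. Moreover \eqref{eq:k1} gives $|\nu_{ac}-\tau_{ac}|\le C_Lk_L(\rho_c)$, with a constant $C_L$ depending on $L$. Hence
\begin{equation}\label{eq:trap}
\frac d{dt}|v_a|\le-\kappa|v_a|+C_L\,e(t)\qquad\text{while }|x_a|\le2L .
\end{equation}
Since $e\in L^1(0,\infty)$, there are times $t_n\to\infty$ with $e(t_n)\to0$. For large $n$ we have $C_L\int_{t_n}^\infty e\,dt<\kappa L/2$. Consider a label with
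\[
|x_a(t_n)|\le L,\qquad |v_a(t_n)|\le\kappa L/2 .
\]
By \eqref{eq:trap}, the path of $x_a$ after time $t_n$ has length less than $L$ for as long as $|x_a|\le2L$. So it never leaves this ball. Thus \eqref{eq:trap} holds for all $t\ge t_n$, and $a$ satisfies \eqref{eq:flock} with $u=u^\eta$.

On $\{|x_a|\le L\}$ we have $k_L(\rho_a)\ge\phi(L)$. By \eqref{eq:conf} and Markov's inequality, the labels just considered have mass at least $1-\eta-2e(t_n)/(\kappa L\phi(L))$. Letting $n\to\infty$, we find that \eqref{eq:flock} holds with $u=u^\eta$ on a set $\Omega_\eta$ of mass at least $1-\eta$.

\medskip\noindent
{\bf Step 3} (One frame for all labels). The sets $\Omega_\eta$ and $\Omega_{\eta_0}$ intersect, since both have mass greater than $1/2$. Comparing with a common label, we see that $u^\eta-u^{\eta_0}$ is integrable and tends to zero. Hence \eqref{eq:flock} holds on $\Omega_\eta$ with $u=u^{\eta_0}$. As $\eta$ is arbitrary, it holds almost everywhere. The last assertion follows by dominated convergence.
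\end{proof}

The decay of the energy fluctuation, as in \cite{HT}, is a special case.

\begin{corollary}\label{cor:energy}
Let $0<\beta\le1/2$. Every solution with $\int|v|^2f_0<\infty$ satisfies $\Lambda[f(t)]\to0$ as $t\to\infty$.
\end{corollary}

\begin{proof}
Condition (c) holds, so $V_{ab}\to0$ for almost every pair. The function $(|v|^2-A)_+$ is an increasing limit of convex Lipschitz functions. By \eqref{eq:convex}, the family $|V_a(t)|^2$ is therefore uniformly integrable. Hence $\Lambda[f(t)]=\frac12\iint|V_{ab}|^2\to0$.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item The velocity condition is optimal in the following sense. Among data with $\int\Phi(|x|)f_0<\infty$, Proposition \ref{prop:ex} shows that a solution exists if and only if $\int\Phi(|v|)f_0<\infty$. Since $\log(1+s)\le\Phi(s)$, all these solutions flock, by case (b).
\item The range of $\beta$ is optimal, as is well known. For two particles of mass $1/2$ on a line, starting at the same point with relative velocity $w_0>0$, the distance $s$ satisfies $\dot s=w_0-\Phi(s)$. If $\beta>1/2$ and $w_0>\Phi(\infty)$, they do not flock.
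\end{enumerate}
\end{remarks}

\section{From the kinetic back to the particle description}\label{sec:particle}

For finite $N$ and $\beta\le 1/2$ the system \eqref{eq:CS} always flocks \cite{HL}. The issue is how the size of the flock depends on the data. The bounds in \cite{HL,CFRT} involve a norm of all the initial velocities, so that one very fast particle spoils them. Proposition \ref{prop:conf} gives a bound for the bulk of the flock which is far less sensitive to such particles.

\begin{corollary}\label{cor:particle}
Let $0<\beta\le1/2$. There are $\eta_0,c_1>0$, depending only on $\beta$, with the following property. Let $(x_i,v_i)_{i=1}^N$ solve \eqref{eq:CS}, in any dimension. Suppose that for some $0<\eta\le\eta_0$ and $S\ge\Phi(1)$,
\begin{equation}\label{eq:logav}
\frac1N\sum_{i=1}^N\log\Big(1+\frac{|v_i(0)|+\Phi(|x_i(0)|)}S\Big)\le c_1\eta .
\end{equation}
Then at every time $t\ge0$, at least $(1-\eta)N$ particles lie in a ball of radius $\Phi^{-1}(2S)$.
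\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:conf} to the empirical measure, with $\delta=0$ and $R_0=\Phi^{-1}(S)$. If $|x|>R_0/4$, then $\Phi(|x|)\ge S/4$ and $G^S\ge\log(5/4)$. Thus \eqref{eq:logav} implies both conditions in \eqref{eq:small} when $c_1=\min\{c_0,\frac12\log\frac54\}$.
\end{proof}

For example, suppose that $\Phi(|x_i(0)|)\le c_1\eta S/4$ for all $i$, and that $|v_i(0)|\le c_1\eta S/4$ for all but $n$ particles. Then \eqref{eq:logav} holds even if those $n$ particles have speeds as large as
\[
S\big(e^{c_1\eta N/(2n)}-1\big),
\]
in arbitrary directions.

\section{Epilogue: flocking without a bulk velocity}\label{sec:epi}

When the momentum is infinite, a flock need not settle at any velocity. Let $\omega$ be a unit vector. Take a datum with $\int|v|^\delta f_0<\infty$ for all $\delta<1$, such that
\[
v\cdot\omega\ge0\quad f_0\text{-almost everywhere},\qquad \int v\cdot\omega\,f_0=\infty .
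\]
A one-sided Cauchy law in velocity is an example. A solution exists by Proposition \ref{prop:ex}, and it flocks by Theorem \ref{thm:main}.

Apply \eqref{eq:convex} to $\Psi(v)=(A-v\cdot\omega)_+$. With $A=0$ we get $V_a\cdot\omega\ge0$. With $A>0$ we find that $\int\min\{V_a\cdot\omega,A\}\,da$ is nondecreasing. By \eqref{eq:flock} and dominated convergence,
\[
\liminf_{t\to\infty}u(t)\cdot\omega\ge\int\min\{v\cdot\omega,A\}\,f_0\qquad\text{for every }A>0 .
\]
Hence $u(t)\cdot\omega\to\infty$. Almost every particle is accelerated without bound by its ever faster neighbors, and yet almost all mutual distances converge. Flocking is therefore a property of the relative motion, and does not depend on the existence of a conserved mean velocity.

One question remains open. For $1/4\le\beta\le1/2$, does every solution flock when both (b) and (c) fail? Our functional assigns a cost of order $\log\Phi(|x|)$ to a distant particle of speed comparable to $\Phi(|x|)$, which is about the speed needed to reach the flock. For $\beta<1/4$, the integrability of the interaction already controls such particles. For larger $\beta$ we do not know how to control them without one of the two hypotheses.

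\end{document}
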